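# The Large-$x$ Gluon Distribution from Prompt Photons: Resummed Quark–Quark Scattering and Cancellation of the Compton Logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the higher-order corrections that limit the determination of the gluon distribution at large $x$ from $pp\to\gamma X$. Two channels dominate near threshold: Compton scattering and the scattering of two valence quarks. For the direct quark–quark cross section we derive the leading threshold logarithms to all orders, in closed form and with full colour dependence. For the Compton channel we construct a ratio of prompt photon and deep-inelastic moments that measures the shape of the gluon distribution. At leading power, all threshold logarithms and intrinsic-$k_T$ smearing cancel in this ratio. Its remaining perturbative correction starts at order $\alpha_s^2$ and is computed at that order.

## 1 Introduction

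Prompt photons have long been used to measure the gluon distribution, which enters at lowest order through $qg\to\gamma q$ [1]. In their next-to-leading order (NLO) fit to prompt photon and deep-inelastic scattering (DIS) data, Vogelsang and Vogt [2] found that missing higher orders dominate the error for $x>0.3$. Scale variations changed the fitted gluon by almost a factor of two at $x\simeq0.4$.

The theory has advanced considerably since then. The isolated cross section is known at NNLO [3] and is used in global fits [4]. The large corrections at high $x_T=2p_T/\sqrt s$ have been identified as threshold logarithms of the Mellin variable $N$. For the Born channels they have been resummed at next-to-leading logarithmic (NLL) [5,6], NNLL [7] and N$^3$LL accuracy, and the three-loop soft function is known [8]. Fragmentation has been resummed at NLL [9], and the effect of resummation on the gluon was examined in [10]. Two obstacles remain at large $x$.

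The first is the direct process $qq\to\gamma qq$. Its partonic suppression by $1/N$ is compensated by the hardness of the valence quarks, as shown for the associated fragmentation term in [6]. Only the sum of these two terms is independent of the fragmentation scheme, yet only the fragmentation term has been resummed. The logarithms of the direct term come from soft quarks. They have been analysed at NLO [11], and some $1/N$ terms have been included through extended parton evolution [12]. Complete leading-logarithmic (LL) results for soft-quark channels exist for DIS, $e^+e^-$ annihilation and colour-singlet production [13–18]. We know of none for a hadronic collision with a recoiling jet.

The second obstacle is the soft scale $p_T/N$, which is of order 1 GeV in fixed-target experiments. Higher logarithmic accuracy does not help at such a scale, and the extracted gluon depends on models of $k_T$ smearing [19,20].

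We address both. Our main result, eq. (23), is the LL resummation of the direct quark–quark channel. It uses the $d$-dimensional consistency method of [13–17], which here needs an additional all-order boundary condition. We obtain that condition from the five-particle amplitude. Our second result, eq. (27), removes the leading-power Compton logarithms altogether. It builds on the known two-scale structure of these logarithms [5,7,21] and on the observation that power corrections depend on $N/p_T$ [20]. Ratios between energies were advocated in another setting in [22].

The work is analytic. We perform no fit and do not claim a new numerical error band for the gluon. Section 2 states the framework and assumptions. Section 3 treats the quark–quark channel, and section 4 combines prompt photon and DIS moments. Section 5 contains our conclusions.

## 2 General Framework

We consider the non-isolated, rapidity-integrated cross section in the $\overline{\rm MS}$ scheme. Its moments are

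$$
M(N,s)=s\!\int\! d\sigma\,x_T^{2N}=\sum_{a,b}\int\! dx_1dx_2\,(x_1x_2)^{N-1}f_a(x_1,\mu)f_b(x_2,\mu)\Big[K_{ab}+\sum_cK^c_{ab}\,D^\gamma_c(2N+1,\mu)\Big].\tag{1}
$$

Here $K(N,\hat s)=\hat s\int d\hat\sigma\,(4p_T^2/\hat s)^N$ with $\hat s=x_1x_2s$. Moments of parton distributions and of the fragmentation functions $D^\gamma_c$ are defined by $f(N)=\int_0^1dx\,x^{N-1}f(x)$.

In terms of $m^2=\hat s+\hat t+\hat u$ and $v=\hat u/(\hat t+\hat u)$, the partonic weight is

$$
(4p_T^2/\hat s)^N=[4v(1-v)]^N\,(1-m^2/\hat s)^{2N}.\tag{2}
$$

The first factor confines $v$ to $1/2$ with variance $O(1/N)$, and the second tends to $e^{-2Nm^2/\hat s}$. Partonic quantities can therefore be evaluated at a scattering angle of $90^\circ$, with relative error $O(1/N)$. Such estimates are always meant order by order in $\alpha_s$ and up to powers of $\ln N$. The Born moment of the Compton process is $e_q^2K_0$, where

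$$
K_0=\frac{\pi\alpha\alpha_s}{3}\int_0^1dv\,[4v(1-v)]^N\,\frac{1+(1-v)^2}{1-v}.\tag{3}
$$

We take three light flavours. Their charges sum to zero, so the photon does not couple to closed quark loops. The parton distributions are assumed to vanish as powers of $1-x$, up to logarithms, with $g/q$, $\bar q/g$ and $D^\gamma$ each at most of order $1/N$. Up to a further power of $1/N$,

$$
M=M_C+M_{qq}.\tag{4}
$$

Here $M_C$ is the direct Compton contribution. The term $M_{qq}$ contains the direct and quark-fragmentation contributions from two incoming quarks.

At leading power, the Compton channel [7] and the DIS moment $F(N,Q^2)=\int_0^1dx\,x^{N-2}F_2$ [23] factorize to all orders:

$$
K_{qg}=e_q^2K_0\,H(\hat s,\mu)\,J(\hat s/2N,\mu)\,S(\sqrt{\hat s}/N,\mu),\tag{5}
$$

$$
F=H_{\rm DIS}(Q^2,\mu)\,J(Q^2/N,\mu)\sum_qe_q^2\,[q+\bar q](N,\mu).\tag{6}
$$

The hard functions $H$ and $H_{\rm DIS}$ are independent of $N$. The functions $S$ and $J$ are the Laplace transforms of the soft function and of the quark jet function, which is the same in both processes.

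In section 3 we work in $d=4-2\varepsilon$ dimensions at $\mu^2=\hat s$, with

$$
a=\frac{\alpha_s}{4\pi},\quad L=\ln N,\quad \xi=aL^2,\quad \chi=\varepsilon L,\quad y=e^\chi,\quad b=\frac{4a}{\varepsilon^2},\quad \kappa=\frac{2aC_F}{N}.
$$

At each order we keep the terms in which the power of $1/\varepsilon$ plus the number of large logarithms is maximal. The running of the coupling and phases $i\pi$ do not enter at this accuracy.

We need the leading-power moments of $qg\to\gamma X$ (label $i=g$) and $qq\to qX$ (label $i=\gamma$) before mass factorization. Relative to their Born terms they are $e^{bU_i}$, the product of the exponentiated double poles of the hard, jet and soft factors:

$$
U_i=C_F(y-1)+\tfrac12(C_F-\Delta_i)(y^2-1),\qquad \Delta_g=C_F-C_A,\quad \Delta_\gamma=-C_F.\tag{7}
$$

With the quark transition function $Z_q=e^{4aC_FL/\varepsilon}$ and $A_i=4\Delta_i\xi$, this factorizes as

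$$
e^{bU_i}=Z_q^2\,e^{-A_i/\chi}\,\tilde c_i,\qquad \tilde c_i\big|_{\varepsilon=0}=e^{2(3C_F-2\Delta_i)\xi}.\tag{8}
$$

The finite factors are the known double logarithms [5,6].

Besides published results, section 3 assumes the expansion by regions [24] with the standard hard, collinear and soft modes, which we list where they are used. The resummations in [13–17] rest on the same kind of assumption. No exponentiation of soft-quark effects is assumed.

## 3 The Quark–Quark Channel

Let $W$ be the unfactorized moment of $q_1q_2\to\gamma X$, divided by $K_0$. At order $a^n$ there are $n$ loop or phase-space integrations beyond those of a $2\to2$ process. Each is hard, collinear or soft, with virtuality $\hat s$, $\hat s/N$ or $\hat s/N^2$, and supplies a factor $1$, $y$ or $y^2$. The integration over the second outgoing quark cannot be hard. Hence

$$
W^{(n)}=\frac{a^n}{N\varepsilon^{2n-1}}\sum_{\ell=1}^{2n}w_{n\ell}\,y^\ell .\tag{9}
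$$

Mass factorization fixes the poles, which gives $2n-1$ conditions on $2n$ coefficients. For colour-singlet production this suffices, because $\ell=1$ is absent [15]. Here that term is present. It describes two collinear outgoing quarks, with all loops hard. Its highest pole comes from the endpoint at which one of the quarks becomes soft. We compute it first and then solve the remaining conditions.

Let the soft quark have flavour $f$, momentum $k$ and energy fraction $z$. It makes an angle $\theta$ with the hard quark, of flavour $f'$ and momentum $p_J$. There are two amplitudes of order $z^{-1/2}$:

- In $\mathcal A_g\propto e_{f'}$, an incoming quark emits the soft quark and becomes a gluon, which undergoes Compton scattering.
- In $\mathcal A_\gamma\propto e_f$, an outgoing quark of $qq\to qq$ emits the soft quark and becomes the photon.

Emission from the recoiling leg would require $qq\to\gamma g$, which violates quark number.

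For distinct flavours and $f=2$, each tree helicity amplitude is a charge-independent factor times the contraction of the photon polarization $\mathcal E$ with the current [25]

$$
e_1\Big(\frac{p_J}{p_J\!\cdot p_\gamma}-\frac{p_1}{p_1\!\cdot p_\gamma}\Big)+e_2\Big(\frac{k}{k\cdot p_\gamma}-\frac{p_2}{p_2\!\cdot p_\gamma}\Big).
$$

For $\theta\to0$ at $90^\circ$ we have $\mathcal E\cdot p_J=\mathcal E\cdot k=0$, $\mathcal E\cdot p_1=-\mathcal E\cdot p_2$ and $p_1\cdot p_\gamma=p_2\cdot p_\gamma$. Therefore

$$
\mathcal A_g:\mathcal A_\gamma=e_{f'}:(-e_f).\tag{10}
$$

The exchange amplitude for identical quarks obeys the same relation, so (10) holds for every helicity and colour state.

The quark pair is in the representation $R=\bar{\mathbf 3}$ or $\mathbf 6$, where $\delta_R\equiv\mathbf T_k\cdot\mathbf T_J=-2/3$ or $1/3$. The Born cross section for $qq\to qq$ in this state is proportional to $\dim(R)\,\delta_R^2$ times a kinematic factor. For distinct flavours the factor is $(\hat s^2+\hat u^2)/\hat t^2=5$. For identical flavours it is $(\hat s/\hat t\mp\hat s/\hat u)^2+\hat u^2/\hat t^2+\hat t^2/\hat u^2$, which equals $2$ for $\bar{\mathbf 3}$ and $18$ for $\mathbf 6$. The Born moment for an observed quark $f$ is thus $2C_F(\alpha_s/\alpha)\,u_RK_0$, with

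$$
(u_{\bar3},u_6)=\begin{cases}(2/3,\;1/3)&\text{distinct flavours},\\ (2/15,\;3/5)&\text{identical flavours}.\end{cases}\tag{11}
$$

We have halved the weights for identical flavours, so that $\sum_f$ always runs over $(f,f')=(1,2)$ and $(2,1)$. We write $u=u_{\bar3}+u_6$.

The square of $\mathcal A_\gamma$ is this Born term times $8\pi\alpha e_f^2/(z\hat s)$. The additional phase space is $dm^2dz\,(zm^2/\hat s)^{-\varepsilon}/16\pi^2$. Integrating over $m^2$ with the weight (2) and using (10), we find the lowest-order endpoint contribution

$$
\kappa\,y\int_0^1dz\,z^{-1-\varepsilon}\sum_{f,R}u_R\,(e_{f'}-e_f)^2.\tag{12}
$$

We now include loops, expanding the amplitude jointly in $z$ and $\theta$. Put $t=z^{-\varepsilon}$ and $r=\theta^{-2\varepsilon}$. The regions are:

| Loop momentum | Virtuality | Factor |
|---|---|---|
| hard | $\hat s$ | $1$ |
| collinear to the leg that emits the soft quark | $z\hat s$ | $t$ |
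| soft, at wide angle | $z^2\hat s$ | $t^2$ |
| soft, at an angle of order $\theta$ to $p_J$ | $z^2\theta^2\hat s$ | $t^2r$ |

Loops collinear to any other energetic leg, including $p_J$, couple to soft fields only eikonally at this power and are scaleless. The $n$-loop amplitude is therefore $z^{-1/2}b^n$ times a polynomial

$$
\sum_{j=0}^n(t^2r)^j\,p_j(t),\qquad \deg p_j\le2(n-j).\tag{13}
$$

Two properties determine this polynomial. First, the amplitude becomes finite on division by the universal infrared factor [26]. At our accuracy that factor is

$$
\exp\Big\{\frac b2\sum_{i<j}\mathbf T_i\!\cdot\!\mathbf T_j\Big(1+\varepsilon\ln\frac{\hat s}{|s_{ij}|}\Big)\Big\}=\exp\Big\{\frac b2\big(-2C_F-C_F\ln t+\delta_R\ln r\big)\Big\}.\tag{14}
$$

The sum runs over the four quarks. We used colour conservation, $s_{1k}\sim s_{2k}\sim z\hat s$ and $s_{Jk}\sim z\theta^2\hat s$.

Second, at $t=0$ all loops are hard. The soft quark is then emitted at tree level from an on-shell four-particle amplitude. By the same infrared formula, $\mathcal A_i$ is multiplied by $\exp[-b(3C_F-\Delta_i)/4]$, since $3C_F-\Delta_i$ is the sum of the Casimirs of that amplitude.

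Both properties are satisfied by

$$
\mathcal A=\sum_{i=g,\gamma}\mathcal A_i\,e^{bV_i/2},\qquad V_i(t,r)=-\frac{3C_F-\Delta_i}{2}-\Delta_it+\frac{\Delta_i-C_F}{2}\,t^2+\delta_R\,t^2(r-1).\tag{15}
$$

Indeed, at $t=r=1$ we have $V_i=-2C_F$, $\partial_tV_i=-C_F$ and $\partial_rV_i=\delta_R$, as (14) requires.

This solution is unique. Suppose that two solutions first differ at $n$ loops. Their difference is finite, so it is a polynomial (13) whose derivatives of order below $2n$ vanish at $t=r=1$. Let $j$ be the largest index with $p_j\ne0$. Differentiating $j$ times in $r$ shows that $p_j$ has a zero of order at least $2n-j$ at $t=1$. This exceeds its degree unless $j=0$. The difference is thus a multiple of $(t-1)^{2n}$. It vanishes at $t=0$, so it is zero.

The hard region of the collinear limit is the $r^0$ part of (15). Inserting it in (12) and changing variable from $z$ to $t$ gives the boundary condition

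$$
W\big|_{\ell=1}=-\frac{\kappa y}{\varepsilon}\int_0^1dt\sum_{f,R}u_R\Big(e_{f'}\,e^{bV_g(t,0)/2}-e_f\,e^{bV_\gamma(t,0)/2}\Big)^2.\tag{16}
$$

The soft-quark exponents for two coloured directions are linear in $t$ [16,18]. With a third direction, a colour-dependent quadratic term appears.

We turn to mass factorization, which at order $1/N$ reads

$$
W=Z_q^2\Big[\frac{\tilde K_{q_1q_2}}{K_0}+\sum_in_i\,\tilde c_i\,\zeta_i\Big],\qquad n_g=e_1^2+e_2^2,\quad n_\gamma=u\,n_g.\tag{17}
$$

Here $\tilde K_{q_1q_2}$ is finite and tends to $K_{q_1q_2}$ as $\varepsilon\to0$. The function $\zeta_g$ is $Z_{gq}/Z_q$. The function $\zeta_\gamma$ is the quark-to-photon transition function times $2C_F\alpha_s/(\alpha e_f^2)$. Both consist of pure poles and start with $-\kappa/\varepsilon$. Their evolution equations are

$$
(\chi A\,\partial_A+A)\,\zeta_i=-LP_i\qquad\text{at }A=A_i,
$$

where $P_i$ are the correspondingly normalized off-diagonal splitting functions and $A\partial_A=a\partial_a$.

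Let $\varphi=\chi/(1-e^{-\chi})$, and let $\Pi(A)$ be the pole part in $\chi$ of $\varphi\,e^{-A/\chi}$, taken order by order in $A$. The $\chi^0$ term of the same expression is Vogt's function [13]

$$
\mathcal B_0(A)=\sum_{j\ge0}\frac{B_j}{(j!)^2}A^j=1-\frac A2+\frac{A^2}{24}+\dots,
$$

with Bernoulli numbers $B_j$. The operator $\chi A\partial_A+A$ annihilates $\varphi\,e^{-A/\chi}$. It maps the pole part to non-positive powers of $\chi$ and the regular part to non-negative powers. Hence $(\chi A\partial_A+A)\Pi=-A\mathcal B_0(A)$, and

$$
P_i=\kappa\,\mathcal B_0(A_i)\quad\Longleftrightarrow\quad\zeta_i=\frac{\kappa L}{A_i}\,\Pi(A_i).\tag{18}
$$

For the gluon, the left-hand side is the result of [13]. For the photon we apply the argument of [13,14] to $e^+e^-\to\gamma X$, where only $1\le\ell\le n$ occurs in (9). The expression

$$
\frac{\kappa L}{A_\gamma}\,\varphi\,\big[e^{bC_F(y-1)}-1\big]
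$$

has this form and the correct lowest order, $-\kappa y/\varepsilon$. The exponential equals $e^{-A_\gamma/\chi}$ times the finite quark coefficient function, so the expression factorizes with the $\zeta_\gamma$ of (18). Any other solution would first differ at some order $n\ge2$, by $y\,p(y)/\varepsilon^{2n-1}$ with $\deg p\le n-1$ and at most a simple pole. Then $p$ has a zero of order $2n-2>n-1$ and vanishes. Thus (18) also holds for the photon. Its first correction, $1+2C_F\xi$, agrees with the $\ln^2(1-z)$ term of the NLO kernel [27].

We can now write down the unfactorized cross section:

$$
\begin{aligned}
W={}&\frac{\kappa y}{\varepsilon}\int_1^ydt\sum_{f,R}u_R\Big(e_{f'}\,e^{bE_g/2}-e_f\,e^{bE_\gamma/2}\Big)^2\\
&-\frac{\kappa y^2}{\varepsilon}\sum_in_i\int_0^1d\omega\;e^{b[U_i+\Delta_i\omega\,y(y-1)]},
\end{aligned}\tag{19}
$$

where

$$
\begin{aligned}
E_i&=V_i(t,0)+C_F\,y(1+t)+\delta_R\,y(2t-y)\\
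&=2C_F(y-1)+C_F(t-1)(y-1)+\tfrac12(\Delta_i-C_F)(t-1)^2-\delta_R(t-y)^2.
\end{aligned}\tag{20}
$$

The second line of (19) has the structure familiar from colour-singlet production [15,17].

To verify (19), note first that all exponents have degree two in $t$ and $y$, so it has the form (9). Its $\ell=1$ term is obtained by setting $y=0$ in the first integral, and equals (16).

Next put $t=e^{\varepsilon\tau}$ with $0\le\tau\le L$. The second form of (20) gives $e^{bE_i/2}=Z_q\,e^{X_i+O(\varepsilon)}$, with

$$
X_i=a\big[2C_FL(L+\tau)+(\Delta_i-C_F)\tau^2-2\delta_R(L-\tau)^2\big].\tag{21}
$$

The first line of (19) is therefore $Z_q^2$ times a finite quantity. By (8), the second line equals

$$
Z_q^2\sum_in_i\,\tilde c_i\,\frac{\kappa L}{A_i}\;\varphi\,\Big[e^{-A_i/\chi}-\exp\Big(A_i\,\frac{e^{2\chi}-e^\chi-\chi}{\chi^2}\Big)\Big].\tag{22}
$$

The last exponential is finite and tends to $e^{3A_i/2}$. The pole part of $\varphi\,e^{-A_i/\chi}$ supplies exactly the $\zeta_i$ required by (17), and its regular part tends to $\mathcal B_0(A_i)$.

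Finally, suppose that the true $W$ first differs from (19) at order $n$. Their poles and their $\ell=1$ terms agree at that order. The difference is thus proportional to $y^2p(y)/\varepsilon^{2n-1}$, with $\deg p\le2n-2$, and is finite. This requires a zero of order $2n-1$ at $y=1$, so $p=0$.

Taking $\varepsilon\to0$ and setting $\tau=\rho L$, we obtain all terms $\alpha_s^n\ln^{2n-1}N/N$ of the direct quark–quark channel:

$$
\boxed{\begin{aligned}
\frac{K_{q_1q_2}}{K_0}=\frac{2aC_FL}{N}\sum_f\Big\{&e_{f'}^2\,e^{2(C_F+2C_A)\xi}\,h\big(4(C_F-C_A)\xi\big)+u\,e_f^2\,e^{10C_F\xi}\,h(-4C_F\xi)\\
&+\sum_Ru_R\int_0^1\!d\rho\;e^{4\xi[C_F(1+\rho)-\delta_R(1-\rho)^2]}\Big(e_{f'}\,e^{-C_A\xi\rho^2}-e_f\,e^{-2C_F\xi\rho^2}\Big)^2\Big\}
\end{aligned}}\tag{23}
$$

Here $h(A)=[\mathcal B_0(A)-e^{3A/2}]/A=-2-\tfrac{13}{12}A-\tfrac9{16}A^2-\dots$.

Several properties that were not imposed provide checks:

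- The first term, divided by its charge and the Compton exponential, equals the ratio of the $qg$ and $gg$ coefficient functions for Higgs production, see eq. (28) of [15].
- The three $y$-dependent coefficients in (20) are fixed by finiteness alone. The one multiplying $y$ comes out as $C_F$, the value required by the quark jet function.
- At $\tau=0$ both outgoing quarks are energetic. There $2X_i=2(4C_F-C_R)\xi$, with $C_R=2C_F+2\delta_R$. This is the standard exponent for two incoming quarks and a jet of Casimir $C_R$.
- At $\tau=L$ the soft quark is at a wide angle. The dependence on $R$ disappears, and $e^{2X_i}$ equals the factor $\tilde c_i\,e^{3A_i/2}$ in (22).

For identical quarks, (23) expands as

$$
\frac{K_{qq}}{K_0}=-\frac{208}{15}\,e_q^2\,\frac{aC_FL}{N}\Big[1+\frac{5053}{468}\,\xi+63.4\,\xi^2+\dots\Big].\tag{24}
$$

For distinct flavours,

$$
\frac{K_{q_1q_2}}{K_0}=\frac{2aC_FL}{N}\Big\{-2(e_1+e_2)^2+\Big[\frac{118}{9}(e_1-e_2)^2-43(e_1^2+e_2^2)\Big]\xi+\dots\Big\}.\tag{25}
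$$

The terms linear in $\xi$ are of NNLO. We have not compared them with the numerical calculations [3]. The terms beyond NNLO are sizeable. At $\xi=0.1$, corresponding to $\alpha_s\simeq0.2$ and $L\simeq2.5$, the bracket in (24) is $2.1$ at NNLO and $3.1$ to all orders. These values only indicate the size of the effect, since subleading logarithms are absent.

Eq. (23) also shows how this channel affects a gluon determination. The $\mathcal B_0$ part of the first term carries the Compton charges and the Compton exponential $e^{44\xi/3}$. It acts exactly like a shift of $g(N)$ proportional to the quark distribution, and the same shift occurs in gluon fusion. The $\mathcal B_0$ part of the second term similarly acts like a shift of $D^\gamma_q$.

The two $e^{3A/2}$ parts grow only as $e^{14\xi/3}$ and $e^{16\xi/3}$. The largest exponent in the integral is $(8-8\rho^2/3)\xi$. At LL accuracy, everything that cannot be absorbed into the two shifts is therefore suppressed by at least $e^{-20\xi/3}$ relative to the Compton exponential.

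## 4 Combined Analysis of DIS and Prompt Photon Moments

The term $M_{qq}$ does not involve the gluon. It can be computed from the quark distributions, eq. (23) and the resummed fragmentation term [9]. Subtracting it from the measured moment leaves $M_C$, whose logarithms we now eliminate.

At each order, $K_{qg}$ is a polynomial in $\ln(\hat s/\mu^2)$. With the weight in (1), the average of $|\ln x_1x_2|^j$ is $O(N^{-j})$, so we may replace $\hat s$ by $s$. The jet function and quark distributions in $M_C$ are then those of (6) at $Q^2=s/2$. Define $C(s,\mu)=\alpha_s(\mu)H(s,\mu)/H_{\rm DIS}(s/2,\mu)$. Adding the $qg$ and $gq$ terms gives

$$
G(N,s)\equiv\frac{M_C(N,s)}{2\,(K_0/\alpha_s)\,F(N,s/2)}=C(s,\mu)\;S(\sqrt s/N,\mu)\;g(N,\mu)\,\big[1+O(1/N)\big].\tag{26}
$$

The soft function is unchanged if $N$ and $\sqrt s$ are both multiplied by a fixed number $\lambda$. Hence, to all orders in $\alpha_s$,

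$$
\boxed{\frac{g(\lambda N,\mu)}{g(N,\mu)}=\frac{G(\lambda N,\lambda^2s)}{G(N,s)}\;\frac{C(s,\mu)}{C(\lambda^2s,\mu)}\,\big[1+O(1/N)\big]}\tag{27}
$$

The perturbative factor does not depend on $N$. There is no logarithmic series to truncate, and the coupling is never evaluated at the jet or soft scale. Iterating (27), data at two energies fix $g(\lambda^jN_0)/g(N_0)$. The normalization at one reference moment $N_0$ must come from other data.

It remains to compute the ratio of the factors $C$. At $\mu^2=Q^2=\hat s/2$, with $\bar L=L+\gamma_E$, the known one-loop results are [5,28,23,7]

$$
\begin{aligned}
HJS&=1+a\Big[(2C_F+4C_A)\bar L^2+(3C_F-4C_A\ln2)\bar L\\
&\qquad\qquad+C_F\big(2\ln^22-\tfrac25\ln2-7+\tfrac{7\pi^2}{15}\big)+C_A\big(\tfrac45\ln2+\tfrac{19\pi^2}{15}\big)\Big],\\
H_{\rm DIS}J&=1+aC_F\big(2\bar L^2+3\bar L-9-\tfrac{\pi^2}3\big),\\
S&=1+aC_A\big[(2\bar L-\ln2)^2+\tfrac{\pi^2}2\big].
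\end{aligned}
$$

Dividing the first expression by the other two, the logarithms of $N$ cancel. We obtain $C=\alpha_s\{1+a[c_1-C_A\ln^2(s/\mu^2)]\}$, with

$$
c_1=C_F\big(2+\tfrac{4\pi^2}{5}-\tfrac25\ln2+2\ln^22\big)+C_A\big(\tfrac{23\pi^2}{30}+\tfrac45\ln2\big)\simeq38.47 .\tag{28}
$$

The two-loop scale dependence follows from the infrared anomalous dimensions [26]. In the Compton process the invariant between the two quark legs is $s/2$, as in our DIS moment, so the quark terms cancel in $C$:

$$
\frac{d\ln C}{d\ln\mu}=\Gamma_g\ln\frac{s}{\mu^2}+2\gamma^g+O(a^3).\tag{29}
$$

Here $\Gamma_g=4C_Aa+O(a^2)$ is the gluon cusp anomalous dimension, and $\gamma^g=-\beta_0a+\gamma_1^ga^2$. For three flavours $\beta_0=9$, $\beta_1=64$ and $\gamma_1^g=-180+\tfrac92\pi^2+18\zeta(3)$.

We integrate (29) from $\sqrt s$ to $\mu$, using $da/d\ln\mu=-2\beta_0a^2-2\beta_1a^3$. With $l=\ln(\sqrt s/\mu)$ and all couplings evaluated at $\mu$,

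$$
\ln\frac{C(s,\mu)}{C(\mu^2,\mu)}=-\Gamma_g\,l^2+a^2\Big[\tfrac83C_A\beta_0\,l^3-2(\gamma_1^g+\beta_1+\beta_0c_1)\,l\Big]+O(a^3).
$$

At $\mu^2=\lambda s$ the two energies have $l=\mp\frac12\ln\lambda$, and the term even in $l$ cancels:

$$
\ln\frac{C(s,\mu)}{C(\lambda^2s,\mu)}=a^2\big[2(\gamma_1^g+\beta_1+\beta_0c_1)\ln\lambda-18\ln^3\lambda\big]+O(a^3).\tag{30}
$$

The coefficient of $a^2\ln\lambda$ is about $593$. At this scale, (27) has no correction of order $\alpha_s$. For $\lambda=2$ and $\alpha_s=0.15$, eq. (30) equals $0.058$. Changing the argument of the coupling by a factor of two, with one-loop running, moves it between $0.044$ and $0.080$. The leading-power scale uncertainty from the Compton channel is thus about 2%, however large $N$ is.

The ratio is also insensitive to smearing. In the model of [19], the photon's transverse momentum is shifted by $\mathbf k_T/2$, with $\mathbf k_T$ isotropic. For large $N$ at fixed $Nk_T/\sqrt s$, the weight $x_T^{2N}$ is multiplied by $\exp(2Nk_T\cos\phi/\sqrt s)$. After azimuthal averaging the moment is multiplied by $\langle I_0(2Nk_T/\sqrt s)\rangle$, where $I_0$ is the modified Bessel function (compare [20]). This factor cancels in (27) for any energy-independent distribution of $k_T$ for which it is finite.

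Part of this cancellation can be made exact at finite $N$. Since $\nabla^2p_T^{2N}=4N^2p_T^{2N-2}$, the first-order effect of smearing is

$$
\frac{\delta M_C}{M_C}=\frac{N^2\langle k_T^2\rangle}{s_*},\qquad s_*\equiv s\,\frac{M_C(N,s)}{M_C(N-1,s)}=s\,\big[1+O(1/N)\big].\tag{31}
$$

We may use $s_*$ in place of $s$ in the arguments of $F$, $C$ and $S$, and pair the two moments at equal $N^2/s_*$. This leaves the accuracy of (27) unchanged. The term of order $\langle k_T^2\rangle$ then cancels exactly, whatever the parton distributions.

The 2% quoted above is not the total theoretical error. The $O(1/N)$ terms, including $q\bar q$ annihilation, matter at the moments reached by existing data and must be added at fixed order. The subtraction of $M_{qq}$ also contributes. A relative error $\eta$ in it shifts the logarithm of (27) by the difference of $\eta M_{qq}/M_C$ between the two points. For the direct part of $M_{qq}$, eq. (23) removes the leading tower of logarithms from this error. The subleading towers and the uncertainty of $D^\gamma_q$ remain.

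## 5 Conclusions

The large-$x$ gluon extracted in [2] was limited by uncalculated higher orders. Later work resummed the Compton channel to a finite logarithmic accuracy and left the direct quark–quark channel without a complete resummation.

We have derived the leading logarithms of the quark–quark channel to all orders, eq. (23), within the standard expansion by regions. The result includes identical quarks and the interference between soft-quark emission from the beam and from the photon leg. Together with the known Compton and fragmentation terms, it completes the LL description of $pp\to\gamma X$ at the leading hadronic power of $1/N$.

For the Compton channel, eq. (27) gives the shape of the gluon distribution with all leading-power threshold logarithms and energy-independent smearing cancelled. Its perturbative correction is the $N$-independent factor (30).

How much these results narrow the gluon error band can only be established by a fit. That requires non-isolated spectra at two energies, with good coverage in $x_T$ and rapidity. On the theoretical side, the next step is the NLL extension of eq. (23).
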